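\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\M}{\mathcal M}
\newcommand{\Reg}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\Sw}{\mathscr P}
\newcommand{\Lw}{\mathbf L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\title[Three free boundary minimal disks]{Three free boundary minimal disks by separating sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

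\begin{document}

\begin{abstract}
Sarnataro, Stryker, Wang and Zhou proved that a strictly mean convex three-ball contains at least three embedded minimal spheres or free boundary minimal disks, provided that no such surface is both stable and degenerate. In particular, a strictly convex ball with nonnegative Ricci curvature contains three embedded free boundary minimal disks. We give a short proof based on the classical regularity and compactness theory for the area functional. Higher multiplicity is excluded by an explicit isotopy that pulls apart the sheets of a sweepout, and no surfaces of prescribed mean curvature are needed.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a Riemannian three-manifold is how many embedded minimal surfaces of the simplest topological type it must contain. For the three-sphere, Yau \cite[Problem 89]{Yau} asked for four minimal two-spheres. Simon and Smith \cite{Sm} found one by adapting the min-max method of Almgren and Pitts \cite{Pi} to isotopies. A second was found by White \cite{Wh91} when the Ricci curvature is positive, and by Haslhofer and Ketover \cite{HK19} when the metric is bumpy. Wang and Zhou obtained all four under either assumption \cite{WZ}, and recently two for every metric \cite{WZ2}.

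For the ball, the expected number is three.

\begin{problem}
Does every Riemannian three-ball contain three embedded free boundary minimal disks?
\end{problem}

Gr\"uter and Jost \cite{GJ} found one disk in convex bodies of $\R^3$; see also Li \cite{Li}. In strictly convex balls with nonnegative Ricci curvature, Haslhofer and Ketover \cite{HK25} found two, and three for generic metrics. Sarnataro, Stryker, Wang and Zhou then removed the genericity assumption. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{SSWZ}}]\label{thm:main}
Let $(M,g)$ be a Riemannian three-ball with strictly mean convex boundary. Assume that no embedded minimal sphere and no embedded free boundary minimal disk is both stable and degenerate. Then $M$ contains three distinct embedded surfaces, each of which is a minimal sphere or a free boundary minimal disk.

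In particular, if $\partial M$ is strictly convex and $\Ric\geq0$, then $M$ contains three distinct embedded free boundary minimal disks.
\end{theorem}

The existence assertion of \cite[Theorem 1.2]{SSWZ} comes out of the same argument.

\begin{theorem}\label{thm:one}
Every Riemannian three-ball with strictly mean convex boundary contains an embedded free boundary minimal disk.
\end{theorem}

Sweepouts of the ball by disks define three widths $\Lw_1\leq\Lw_2\leq\Lw_3$. The main difficulty in Theorem \ref{thm:main} is that they might be realized by multiples of one surface. The following multiplicity one statement is all that we need.

\begin{theorem}\label{thm:mult}
Let $(M,g)$ be a Riemannian three-ball with strictly mean convex boundary. Suppose that all embedded minimal spheres and free boundary minimal disks are unstable, and that any two of them meet. Then each of $\Lw_1,\Lw_2,\Lw_3$ is the area of one of these surfaces.
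\end{theorem}

In \cite{SSWZ}, following \cite{Zh,WZ}, multiplicity one is proved by approximating area by prescribed mean curvature functionals. The resulting min-max surfaces are only $C^{1,1}$ and may touch themselves. Their existence, regularity and degeneration are the subject of \cite{SS,WZC,WZ}. The proof in \cite{SSWZ} also uses mean curvature flow through singularities, Song's cylindrical ends \cite{So}, and the Smale conjecture.

We use none of these. What we take from the literature is the Simon--Smith regularity theorem with its topological bound, the compactness theorem for minimal spheres and disks, and the bumpy metrics theorem. All three are stated in Section \ref{ss:classical}, and \cite{SSWZ} relies on them as well. We do not reprove the multiplicity one theorem of \cite{SSWZ} for general manifolds and general topological types, nor the dichotomies in Section 4 of that paper.

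\subsection*{Overview of strategy}

Suppose that a width $W$ is realized only by $m\Sigma$, where $\Sigma$ is unstable and nondegenerate and $m\geq2$. We perturb area in two ways, neither of which changes the width.

First we add a small multiple of the height and tilt excess over $\Sigma$. This is just a change of metric. It shows that there are almost optimal sweepouts in which each slice has area to spare, in proportion to its excess. We spend this area on magnifying, inside a thin box, a neighborhood of a generic line normal to $\Sigma$. Near the middle of the box the slice then consists of almost flat sheets.

Second, we subtract from area a term measuring how far a surface is from being a \emph{single} graph over $\Sigma$. This creates no new critical points near $m\Sigma$, because two distinct sheets would give a positive Jacobi field. For the new functional, the flat sheets can be pulled apart at no cost. We obtain almost optimal sweepouts that stay away from the only critical point at level $W$, which is impossible.

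The second functional is a maximum of weighted areas, so its critical points are smooth minimal surfaces for conformal metrics. A \emph{minimum} of weighted areas, treated by the same deformation lemma, produces minimal surfaces on a prescribed side of a barrier. This settles the cases of Theorem \ref{thm:main} that Theorem \ref{thm:mult} does not cover.

Several ingredients are borrowed. The plan of perturbing the functional and playing instability against the difference of two sheets is due to Zhou \cite{Zh} and Wang--Zhou \cite{WZ}. Min-max for area plus a nonlinear term, there a function of volume, appears in \cite{MZ}. Comparing a continuously varying width with a small set of critical values, and making areas rationally independent, are devices from \cite{IMN,MN21}. The line to be magnified is chosen by averaging, as in the deformation theorem of Federer and Fleming \cite{FF}. Our barriers are the contracting neighborhoods of \cite{So}. The sweepouts, the Lusternik--Schnirelmann argument and the division into cases follow \cite{MN17,HK19,WZ,SSWZ}.

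\subsection*{Organization}
Section \ref{sec:pre} states the classical results and derives a min-max theorem for maxima and minima of weighted areas. Theorem \ref{thm:mult} is proved in Section \ref{sec:mult}, and Theorems \ref{thm:main} and \ref{thm:one} in Section \ref{sec:disks}. Appendix \ref{app:metrics} checks that the classical results allow converging metrics. Appendix \ref{app:LS} proves the Lusternik--Schnirelmann inequality.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
Throughout, $M$ is a smooth compact three-ball. Vector fields are tangent to $\partial M$, and isotopies consist of diffeomorphisms of $M$. Cohomology has $\mathbb Z_2$ coefficients.
\begin{itemize}
\item A metric is \emph{admissible} if $\partial M$ is strictly mean convex.
\item $\D$ is the space of unoriented, properly embedded disks transverse to $\partial M$, with the smooth topology.
\item $\M(g)$ is the set of embedded minimal spheres and properly embedded free boundary minimal disks. $\Reg(g)$ is the set of varifolds $\sum m_i\Sigma_i$, where the $\Sigma_i\in\M(g)$ are disjoint and the $m_i$ are positive integers. The sum is finite and may be empty.
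\item $A(V)=A_g(V)$ is the area of a surface or the mass of a varifold. We identify varifolds for conformal metrics in the natural way, so that $A_{wg}(V)=\int w\,d\|V\|$.
\item The second variation of $\Sigma\in\M(g)$, with unit normal $\nu$, is
\[
Q(u,u)=\int_\Sigma|\nabla u|^2-\big(\Ric(\nu,\nu)+|A^\Sigma|^2\big)u^2-\int_{\partial\Sigma}A^{\partial M}(\nu,\nu)u^2 .
\]
Its lowest eigenvalue is $\lambda_1(\Sigma)$. The surface is \emph{unstable} if $\lambda_1<0$, and \emph{nondegenerate} if $0$ is not an eigenvalue. The hypothesis of Theorem \ref{thm:main} says that $\lambda_1\neq0$ on $\M(g)$.
\item A disk \emph{bisects} a ball $B\subset M$ if each of its sides contains half the volume of $B$. By the relative isoperimetric inequality, its area in $B$ is then at least some $c(B)>0$.
\end{itemize}

\subsection{Results from the classical theory}\label{ss:classical}

\begin{definition}
A disk is \emph{$\eps$-almost minimizing} in a relatively open set $U$ if there is $\delta>0$ such that every isotopy supported in $U$ which lowers its area by more than $\eps$ must raise it by more than $\delta$ at some time. An \emph{$L$-chain} is a collection of $L$ concentric annuli $\{s_l<\dist(z,\cdot)<r_l\}$ with $3r_{l+1}<s_l$. Distances are measured in a fixed background metric.
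\end{definition}

In the next two theorems, $g$ is admissible and $g_j\to g$ smoothly.

\begin{theorem}[Regularity and topology]\label{thm:reg}
Let the $g_j$ be conformal to $g$, and let $S_j\in\D$ converge to a $g$-stationary varifold $V$. Suppose that, for some $L$ and some $\eps_j\to0$, each $S_j$ is $\eps_j$-almost minimizing for $g_j$ in at least one annulus of every $L$-chain. Then $V\in\Reg(g)$.
\end{theorem}

This is the theorem of Simon and Smith \cite{Sm,CD,DP} in its free boundary form \cite{GJ,Li}. For the formulation with chains see \cite[\S5]{Fr} or \cite[Proposition 13.5.3]{FrT}. That the components are spheres or disks is the bound on the first Betti number in \cite[Theorem 1.8 and \S4]{FS}.

\begin{theorem}[Compactness \cite{CS,Wh87,FL,Sh,ACS,ABCS}]\label{thm:cpt}
If $V_j\in\Reg(g_j)$ have bounded mass, then a subsequence converges to some $V\in\Reg(g)$. If every component of $V$ is unstable, then $\spt V_j$ converges to $\spt V$ smoothly and with a single sheet.
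\end{theorem}

These two theorems are usually stated with $g_j=g$. Their proofs apply equally to converging metrics, as we check in Appendix \ref{app:metrics}.

\begin{theorem}[Bumpy metrics \cite{Wh91,Wh17,ACS}]\label{thm:bumpy}
For a $C^\infty$-dense set of admissible metrics $g$, every member of $\M(g)$ is nondegenerate.
\end{theorem}

We also use the implicit function theorem: if $\Sigma\in\M(g)$ is nondegenerate, then for $g'$ near $g$ only one member of $\M(g')$ is smoothly close to $\Sigma$.

\subsection{A deformation lemma}
Fix an admissible metric $g$. Let $P$ be a compact convex subset of a finite-dimensional subspace of $C^\infty(M)\times\R$, such that $wg$ is an admissible metric for each $p=(w,c)\in P$. Put
\[
F_p(V)=\int w\,d\|V\|+c ,
\]
and call the pair $(V,p)$ \emph{regular} if $V\in\Reg(wg)$. The next lemma is the usual argument of Almgren and Pitts, with the parameter $p$ carried along.

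\begin{lemma}\label{lem:def}
Let $Y_i$ be finite simplicial complexes of dimension at most $d$. Let $(S_i,p_i):Y_i\to\D\times P$ be continuous, with $\limsup_i\max F_{p_i}(S_i)\leq W$. Suppose that no regular pair $(V,p)$ with $F_p(V)=W$ is a subsequential limit of pairs $(S_i(y_i),p_i(y_i))$.

Then, given $\eta>0$, some $S_i$ is homotopic to a map $S'$ with $\max F_{p_i}(S')<W$. The homotopy is constant wherever $F_{p_i}(S_i)\leq W-\eta$, and $F_{p_i}<W+\eta$ throughout it.
\end{lemma}

\begin{proof}
\emph{Tightening.} All the pairs lie in a compact metric space $\mathcal X$ of pairs $(V,p)$ with bounded mass. Let $\mathcal X_0$ be the closed subset on which either $F_p(V)\leq W-\eta$ or $V$ is stationary for $wg$. By a partition of unity, assign continuously to each $(V,p)\notin\mathcal X_0$ a smooth vector field along which $F_p$ has negative derivative at $V$. After multiplying by a small positive function of $(V,p)$, we may assume that $F_p$ strictly decreases along the flow up to time one, and that the field extends continuously by zero to $\mathcal X_0$. Apply these flows to $S_i$.

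The time-one map is continuous, fixes $\mathcal X_0$, and strictly lowers $F$ elsewhere. Hence any limit pair of the new families with $F_p(V)=W$ is stationary, and is a limit pair of the old families. We keep the name $S_i$ for the new families.

\emph{Local deformations.} Let $n=2d+1$ and $L=3^n$. There are $\eps\in(0,\eta)$ and infinitely many $i$ with the following property: for each $y$ in
\[
K_i=\{y\in Y_i:F_{p_i(y)}(S_i(y))\geq W-\eps\}
\]
there is an $L$-chain in no annulus of which $S_i(y)$ is $\eps$-almost minimizing, for the metric given by $p_i(y)$. Otherwise a diagonal sequence and Theorem \ref{thm:reg} would give a regular limit pair at level $W$.

Fix such an $i$ with $\max F_{p_i}(S_i)<W+\eps/4$. For $y\in K_i$, each annulus of the chain supports an isotopy that lowers $F$ by more than $\eps$ and never raises it by as much as $\eps/4L$. These isotopies work for all parameters near $y$. Embed $Y_i$ in $\R^n$, and cover $K_i$ by the open cubes of side $2h$ that are centered in $h\mathbb Z^n$ and meet $K_i$. For small $h$, each cube has a chain whose isotopies work throughout the cube, and $F>W-\eta$ on it. Each cube meets at most $L-1$ others.

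We select one annulus for each cube so that intersecting cubes get disjoint annuli. Among the remaining annuli of the cubes not yet treated, take one of least outer radius $r$ and give it to its cube. Two remaining annuli of any other chain are more than $2r$ apart, so the chosen annulus meets at most one of them. Delete that one from the chain of each neighboring cube, and repeat. A chain loses at most $L-1$ annuli, so every cube is treated.

Choose cutoff functions with values in $[0,1]$, supported in the cubes, so that at each point of $K_i$ one of them equals $1$. Run each selected isotopy up to the time given by its cutoff function. At any $y$ at most $L$ isotopies act, and their supports are disjoint. So $F$ never rises by more than $\eps/4$, and on $K_i$ it ends below $W-\eps/2$.
\end{proof}

\subsection{Sweepouts and the min-max theorem}
Fix a reference metric, namely the one in the theorem being proved. Let $I>0$ be the infimum of the areas of disks bisecting $M$, and call a disk \emph{small} if its area is less than $I/4$.

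Let $(X,Z)$ be a finite simplicial pair with $\dim X\leq3$, and let $\Phi:X\to\D$ be a continuous map whose slices over $Z$ are small. The two sides of $\Phi(x)$ form a double cover of $X$. Over $Z$ this cover is trivialized by the side of smaller volume, so it defines a class $\alpha\in H^1(X,Z)$. For $k=1,2,3$ we write $\Phi\in\Sw_k$ if $\alpha^k\neq0$. For a functional $\F$ on $\D$ we put
\[
\Lw_k(\F)=\inf_{\Phi\in\Sw_k}\max_X\F\circ\Phi,\qquad \Lw_k(g)=\Lw_k(A_g).
\]

The classes $\Sw_1\supset\Sw_2\supset\Sw_3$ are nonempty. Identify $M$ with the unit ball, and take its sections by the planes $\{z:a\cdot z=a_0\}$, parametrized by
\[
X=\{[a_0:a]\in\mathbb{RP}^3:|a_0|\leq(1-\eps)|a|\},\qquad Z=\partial X,
\]
with $\eps$ small. Here $X/Z\cong\mathbb{RP}^3$. A half-turn exchanges the sides of a plane, so $\alpha\ne0$, and hence $\alpha^3\neq0$.

If no slice of $\Phi$ bisects $M$, then $\alpha=0$. Thus all three widths of the reference metric are at least $I$. For this metric and all nearby ones, small disks have less than half the area $\Lw_1$.

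We shall use the following fact twice.
\begin{itemize}
\item[($*$)] Let $Y=Y'\cup Y''$ be a union of subcomplexes. Let $\beta'\in H^*(Y,Z')$ and $\beta''\in H^*(Y,Z'')$ have nonzero cup product. If $\beta''$ vanishes on $(Y'',Y''\cap Z'')$, then $\beta'$ does not vanish on $(Y',Y'\cap Z')$.
\end{itemize}
Indeed, otherwise the two classes lift to $H^*(Y,Y'\cup Z')$ and $H^*(Y,Y''\cup Z'')$, and their product lifts to $H^*(Y,Y)=0$.

Now let $\F$ be either $\max_{p\in P}F_p$ or $\min_{p\in P}F_p$. We call a varifold $V$ \emph{critical} for $\F$ if there is $p\in P$ such that $(V,p)$ is regular and $F_p(V)=\F(V)$. For $P=\{(1,0)\}$ this means $V\in\Reg(g)$.

\begin{theorem}\label{thm:minmax}\leavevmode
\begin{enumerate}
\item Let $\F=\max_PF_p$, and suppose that $W=\Lw_k(\F)$ exceeds the supremum of $\F$ on small disks. If $\Phi_i\in\Sw_k$ and $\max\F\circ\Phi_i\to W$, then some slices $\Phi_i(x_i)$ subconverge to a critical varifold $V$ with $\F(V)=W$.
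\item Let $\F=\min_PF_p$. Let $W$ be either the infimum of $\F$ on a path component of a set $\{\F<\Lambda\}\subset\D$, or the min-max value of $\F$ over a homotopy class of paths with fixed endpoints. In the second case assume that $\F<W$ at the endpoints. Then there is a critical varifold $V$ with $\F(V)=W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $F_p$ is affine in $p$, a partition of unity lets us choose, along any compact family of disks, a continuously varying $p$ for which $F_p$ is as close to $\F$ as we wish. We may take $p$ in the relative interior of $P$.

(2) Take a minimizing sequence $S_i$ of points or paths, and choose $p_i$ with $F_{p_i}(S_i)<\F(S_i)+1/i$. Every limit pair satisfies $F_p(V)=\F(V)$. If none at level $W$ were regular, Lemma \ref{lem:def} with $\eta$ small would contradict the definition of $W$, because $\F\leq F_p$.

(1) Suppose not. Consider the maps $(x,p)\mapsto(\Phi_i(x),p)$ on $X_i\times P$. A limit pair with $F_p(V)=W$ also has $\F(V)=W$, so it is not regular. By Lemma \ref{lem:def}, for some $(X,Z)=(X_i,Z_i)$ there is a map $S':Y=X\times P\to\D$ with
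\[
F_p(S'(x,p))<W\quad\text{for all }(x,p)\in Y,
\]
which is homotopic to $(x,p)\mapsto\Phi_i(x)$ relative to $Z\times P$. Choose a continuous $q:Y\to\operatorname{int}P$ with $F_q(S')$ so close to $\F(S')$ that $\F(S')<W$ on the set $\{q(x,p)=p\}$. Take a fine triangulation of $Y$. Let $Y'$ be the union of the closed simplices that meet this set, and $Y''$ the union of the others. Then $\F(S')<W$ on $Y'$.

Let $n=\dim P$, and let $\beta\in H^n(Y,X\times\partial P)$ be the pullback of the generator of $H^n(\R^n,\R^n\setminus\{0\})$ under $p-q(x,p)$. This class vanishes on $Y''$. Deforming $q$ to a constant shows that $\beta$ is the pullback of the generator of $H^n(P,\partial P)$, so $\alpha^k\smile\beta\neq0$ by the K\"unneth formula. By ($*$), $\alpha^k$ is nonzero on $Y'$, relative to its part over $Z$. It remains nonzero on the $3$-skeleton of $Y'$. The restriction of $S'$ to this skeleton is therefore a member of $\Sw_k$ on which $\F<W$, a contradiction.
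\end{proof}

\section{Multiplicity one}\label{sec:mult}

\subsection{Separating sheets}
Let $\Sigma\in\M(g)$. Near an interior point of $\Sigma$, choose coordinates $(y_1,y_2)$ in which its area form is $dy_1dy_2$. Extend them to Fermi coordinates $(y_1,y_2,t)$ on a neighborhood of the closure of a small cube $U=(-\tau,\tau)^3$, with $\tau<1$ and $\Sigma\cap U=\{t=0\}$. Then $g=g_t+dt^2$. Since $\Sigma$ is minimal,
\begin{equation}\label{eq:det}
\sqrt{\det g_t}=1+O(t^2),
\end{equation}
and we take $\tau$ so small that this quantity lies in $[3/4,5/4]$. Using a cutoff function, extend $t$ from $U$ to a smooth function on $M$ that vanishes on $\Sigma$. The \emph{excess} of a surface $S$ is
\[
E(S)=\int_Se,\qquad e=t^2+|\nabla^St|^2 .
\]

A \emph{box of width $r$} is a horizontal translate $R\subset U$ of $(-r,r)^2\times(-\tau,\tau)$. We write $\frac12R,\frac14R,\frac18R$ for its dilates about its center. The base of $\frac18R$ is a square $Q_R\subset\Sigma$ of area $|Q_R|=r^2/16$. Surfaces in a box are properly embedded and of finite area, and they carry the topology of locally smooth convergence. Constants in this subsection may depend on $g$ and the coordinates, \emph{but not on $r$}.

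The first lemma makes a surface invariant in one horizontal direction, at a cost controlled by its excess.

\begin{lemma}\label{lem:stretch}
For each $B\geq0$ there is $B'$ with the following property. For every surface $S$ in a box $R$ there are isotopies $\varphi^\eps_s$, $0\leq s\leq1$, compactly supported in $R$, such that
\begin{equation}\label{eq:stretch}
\limsup_{\eps\to0}\,\max_s\,\big[A(\varphi^\eps_sS)+BE(\varphi^\eps_sS)\big]\leq A(S)+B'E(S).
\end{equation}
Moreover, in $\frac12R$ the surfaces $\varphi^\eps_1S$ converge as $\eps\to0$ to $\{(y_1,y_2,t):(\bar y,y_2,t)\in S\}$, where $\bar y$ is a regular value of $y_1|_S$.

The same holds with $y_1$ and $y_2$ exchanged and with $R,\frac12R$ replaced by $\frac12R,\frac14R$.
\end{lemma}

\begin{proof}
The two cases are identical, and we treat the first. Center $R$ at the origin, and choose three functions:
\begin{itemize}
\item $\beta\in C_c^\infty(-r,r)$ with $0\leq\beta\leq9/10$ and $\int\beta=\ell:=8r/5$;
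\item a cutoff $\chi(y_2,t)$, compactly supported in $(-r,r)\times(-\tau,\tau)$ and equal to $1$ where $|y_2|\leq r/2$ and $|t|\leq\tau/2$, with $|\partial_2\chi|\leq C/r$ and $|\partial_t\chi|\leq C|t|$;
\item a standard mollifier $\gamma_\eps$, positive exactly on $(-\eps,\eps)$.
\end{itemize}
For $\bar y\in(-r,r)$, to be chosen, and small $\eps$, set
\[
h(y)=\int_{-r}^{y}\big(\ell\gamma_\eps(z-\bar y)-\beta(z)\big)\,dz,\qquad
\varphi_s^\eps(y_1,y_2,t)=\big(y_1+s\chi h(y_1),\,y_2,\,t\big).
\]
The first component $G$ of this map satisfies
\[
J:=\partial_1G=1+s\chi h'\geq\tfrac1{10},\qquad|\partial_2G|\leq C,\qquad|\partial_tG|\leq C|t| .
\]
In particular $\varphi^\eps_s$ is a compactly supported isotopy.

Let $n=n_h+n_t\,dt$ be a unit conormal of $S$, with horizontal part $n_h$, and put $v=|n_h|=|\nabla^St|$. The corresponding conormal $n'$ of the image is obtained by substituting $dy_1=(dG-\partial_2G\,dy_2-\partial_tG\,dt)/J$. Hence
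\[
|n_h'|\leq Cv,\qquad|n_t'-n_t|\leq C|t|v,\qquad\text{and so}\qquad|n'|\leq1+Ce .
\]
The excess density $e'$ of the image satisfies
\[
|n'|e'=t^2|n'|+|n_h'|^2/|n'|\leq Ce .
\]
To see this, use $|n'|\geq1/2$ when $v$ is below a small constant, and $|n_h'|^2/|n'|\leq|n_h'|$ otherwise. By \eqref{eq:det}, the area element of the image is $dA'=(1+O(t^2))J|n'|\,dA$. So for a suitable $B'$, independent of $\eps$, $\bar y$ and $s$,
\[
(1+Be')\,dA'\leq J(1+B'e)\,dA .
\]

Let $\omega$ be the pushforward under $y_1$ of the measure $\chi(1+B'e)\,dA$ on $S$. Integrating the last inequality gives
\begin{equation}\label{eq:avg}
A(\varphi^\eps_sS)+BE(\varphi^\eps_sS)\leq A(S)+B'E(S)+s\Big(\ell\,(\gamma_\eps*\omega)(\bar y)-\int\beta\,d\omega\Big).
\end{equation}
As $\eps\to0$, $\gamma_\eps*\omega$ converges almost everywhere to the density $\omega'$ of the absolutely continuous part of $\omega$. Since $\int\beta\omega'\leq\int\beta\,d\omega$ and $\int\beta=\ell$, we have $\ell\omega'(\bar y)\leq\int\beta\,d\omega$ on a set of positive measure. By Sard's theorem this set contains a point of convergence that is a regular value of $y_1|_S$. With this choice of $\bar y$, \eqref{eq:avg} gives \eqref{eq:stretch}.

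Finally, the maps $z\mapsto\bar y+\eps z+h(\bar y+\eps z)$ converge smoothly to a diffeomorphism of $(-1,1)$ onto an interval of length $8r/5$ in $(-r,r)$. Such an interval contains $[-r/2,r/2]$. Hence $(\varphi_1^\eps)^{-1}$ converges smoothly on $\frac12R$ to the map $(y_1,y_2,t)\mapsto(\bar y,y_2,t)$. This map is transverse to $S$, which gives the stated convergence.
\end{proof}

After two such stretchings the surface consists of horizontal sheets, which are easy to pull apart.

\begin{lemma}\label{lem:sep}
There is a constant $C$ with the following property. Let $S$ be a surface in a box $R$ of width $r$, and let $0<\sigma\leq\tau/20$ and $\delta>0$. Then there are an isotopy $\psi_s$, compactly supported in $R$, and a function $d:[0,1]\to[0,\sigma]$ such that every $S'$ in a neighborhood of $S$ satisfies:
\begin{enumerate}
\item $A(\psi_sS')\leq A(S')+CE(S')+Cd(s)^2r^{-2}A(S')+\delta$ for all $s\in[0,1]$;
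\item if $d(s)>0$, then $\psi_sS'$ contains two graphs over $Q_R$ that lie in $\{|t|\leq3\sigma\}$ and whose heights differ everywhere by at least $d(s)$;
\item either $d(1)=\sigma$, or the area of $\psi_1S'$ in $Q_R\times(-\sigma,\sigma)$ is at most $\frac32|Q_R|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\delta$ is arbitrary, by continuity it suffices to check (1) for $S$ itself. For $j=2,1,0$ in turn, we prove the statement for surfaces in $2^{-j}R$ that are invariant in the first $j$ of the variables $y_1,y_2$, using isotopies supported in $2^{-j}R$. The case $j=0$ is the lemma.

Let $j=2$, so that $S$ is a finite union of horizontal squares. If at most one of them has height in $[-\sigma,\sigma]$, take the constant isotopy and $d=0$. Otherwise pick two consecutive heights in $[-\sigma,\sigma]$. Let $\vartheta(t)$ be a smooth nondecreasing function that passes from $0$ to $1$ strictly between them. Let $\zeta$ be a cutoff supported in $\frac14R$ and equal to $1$ on $\frac18R$, with $|\nabla\zeta|\leq C/r$ and $|\partial_t\zeta|\leq10/\tau$. Put
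\[
d(s)=s\sigma,\qquad\psi_s(y_1,y_2,t)=\big(y_1,\,y_2,\,t+d(s)\,\zeta\,\vartheta(t)\big).
\]
The last component has $t$-derivative at least $1/2$, so this is an isotopy. Over $Q_R$ it fixes the lower of the two sheets and raises the upper one by $d(s)$, and it does the same to nearby surfaces. This gives (2) and (3). A square at height $t_0$ either stays fixed or becomes the graph of $t_0+d(s)\zeta(\cdot,t_0)$. By \eqref{eq:det}, the graph of a function $u$ has area element $1+O(u^2+|\nabla u|^2)$. So the area of each square grows by a factor of at most $1+C(t_0^2+d(s)^2r^{-2})$, which gives (1).

Now let $j<2$, and suppose that the statement holds for $j+1$ with constant $B$. Apply Lemma \ref{lem:stretch} in the variable $y_{j+1}$. The limit surface is invariant in the first $j+1$ variables, so it has an isotopy $\psi$ as in the statement. For small $\eps$, this isotopy also works for $\varphi_1^\eps S'$ whenever $S'$ is near $S$. Perform $\varphi^\eps$, with $d=0$, and then $\psi$. Properties (2) and (3) are inherited. At every time the area is at most
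\[
\max_s\big[A(\varphi_s^\eps S)+BE(\varphi_s^\eps S)\big]+Bd^2r^{-2}A(\varphi_1^\eps S)+\delta .
\]
By \eqref{eq:stretch} and the bound $e\leq2$, for small $\eps$ this is at most
\[
A(S)+B'E(S)+B(1+2B')d^2r^{-2}A(S)+2\delta.\qedhere
\]
\end{proof}

\subsection{Multiplicity one for a nondegenerate surface}
Here $g$ is any admissible metric close to the reference metric.

\begin{proposition}\label{prop:mult}
Suppose that the only element of $\Reg(g)$ with mass $W=\Lw_k(g)$ is $m\Sigma$, where $\Sigma\in\M(g)$ is unstable and nondegenerate. Then $m=1$.
\end{proposition}

\begin{proof}
\emph{Step I: Adding excess does not change the width.}
For small $\theta>0$ let $g_\theta=g+\theta(dt^2+t^2g)$. Then
\begin{equation}\label{eq:gain}
A_{g_\theta}(S)=\int_S\sqrt{(1+\theta t^2)(1+\theta e)}\geq A(S)+\frac\theta3E(S).
\end{equation}
The difference $A_{g_\theta}-A$ vanishes to second order at $\Sigma$. So $\Sigma$ belongs to $\M(g_\theta)$ and keeps its area.

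By Theorem \ref{thm:minmax}(1), $\Lw_k(g_\theta)$ is the mass of some $V_\theta\in\Reg(g_\theta)$. These masses tend to $W$ as $\theta\to0$. By Theorem \ref{thm:cpt}, $V_\theta\to m\Sigma$ and $\spt V_\theta\to\Sigma$ smoothly. Nondegeneracy then forces $V_\theta=m\Sigma$ for small $\theta$. We fix such a $\theta$, so that
\begin{equation}\label{eq:samewidth}
\Lw_k(g_\theta)=W .
\end{equation}

\medskip
\noindent\emph{Step II: Subtracting variance does not change the width.}
Let $C$ be the constant of Lemma \ref{lem:sep}. Choose an integer $n\geq12C/\theta$. Fix $4n$ boxes of a common width $r$ with disjoint closures, and put
\[
C_0=4C(W+1)r^{-2},\qquad K=64\,C_0r^{-2}.
\]
Choose $\rho<\tau/2$ with $9K\rho^2\leq1/2$. Let $\xi$ be a cutoff, compactly supported in $U\cap\{|t|<2\rho\}$, that equals $1$ on $Q_R\times[-\rho,\rho]$ for each of our boxes $R$.

Given $N>0$, consider the span of the eigenfunctions of the Laplacian of $\Sigma$ with eigenvalue at most $N$, using Neumann conditions if $\Sigma$ is a disk. Let $\mathcal E$ be the set of functions $a$ in this span with $\|a\|_{C^1}\leq\rho$. On $U$ we regard them as functions of $(y_1,y_2)$. For $\kappa>0$ define
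\[
f_a=K\xi^2(t-a)^2,\qquad\Var(V)=\min_{a\in\mathcal E}\int f_a\,d\|V\|,\qquad\F=A-\min\{\Var,\kappa\}.
\]
Then $\F=\max_PF_p$, where $P$ is the convex hull of $(1,-\kappa)$ and the pairs $(1-f_a,0)$ with $a\in\mathcal E$. This set is compact and finite-dimensional. For each $(1-f,c)\in P$ the function $f$ vanishes near $\partial M$, and
\begin{equation}\label{eq:f}
c\leq0,\qquad0\leq f\leq\tfrac12,\qquad|\nabla f|^2\leq C_1f,
\end{equation}
where $C_1$ is independent of $N$ and $\kappa$. Indeed, the last inequality holds for each $f_a$, and it passes to convex combinations by Cauchy--Schwarz.

\begin{claim}
If $N$ is large and then $\kappa$ is small, the only possible critical varifold of $\F$ with value in $[W-\kappa,W]$ is $m\Sigma$.
\end{claim}

Fix $N$, let $\kappa_j\to0$, and let $V_j$ be such critical varifolds, with parameters $(1-f_j,c_j)$. Since $c_j\leq0$ and the parameter attains the maximum,
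\begin{equation}\label{eq:opt}
\int f_j\,d\|V_j\|\leq\min\{\Var(V_j),\kappa_j\}.
\end{equation}
Along a subsequence $f_j\to f$ smoothly and, by Theorem \ref{thm:cpt}, $V_j\to V\in\Reg((1-f)g)$ with $A(V)=W$. By \eqref{eq:opt} and \eqref{eq:f}, both $f$ and $\nabla f$ vanish on $\spt V$. So $V\in\Reg(g)$, and therefore $V=m\Sigma$. As $(1-f)g\leq g$ with equality along $\Sigma$, the surface $\Sigma$ is also unstable for $(1-f)g$. By Theorem \ref{thm:cpt} again, $V_j=m\Gamma_j$ for large $j$, where $\Gamma_j\to\Sigma$ smoothly.

Write $\Gamma_j$ as the graph of a function $u_j$ on $\Sigma$, using the flow of a vector field that is the unit normal along $\Sigma$ and equals $\partial_t$ on $U$. By Taylor expansion, the first variation of $g$-area at this graph in a direction $v$ is
\[
Q(u_j,v)+O\big(\|u_j\|_{C^1}\|u_j\|_{H^1}\|v\|_{H^1}\big).
\]
Since $\Gamma_j$ meets $\partial M$ orthogonally, the same first variation is $O(\|H_j\|_{L^2}\|v\|_{L^2})$, where $H_j$ is the mean curvature of $\Gamma_j$ for $g$. As $Q$ is nondegenerate, it follows that $\|u_j\|_{H^1}^2\leq C_2\int_{\Gamma_j}H_j^2$ for large $j$, with $C_2$ independent of $N$.

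Because $\Gamma_j$ is minimal for $(1-f_j)g$, we have $|H_j|\leq|\nabla\log(1-f_j)|$. So $H_j^2\leq4C_1f_j$ by \eqref{eq:f}. Let $a_j$ be the $L^2$ projection of $u_j$ to the span of our eigenfunctions. It lies in $\mathcal E$ for large $j$, so \eqref{eq:opt} gives
\[
\frac{\|u_j\|_{H^1}^2}{4C_1C_2}\leq\int_{\Gamma_j}f_j\leq\int_{\Gamma_j}f_{a_j}\leq2K\|u_j-a_j\|_{L^2}^2\leq\frac{2K}{N}\|u_j\|_{H^1}^2 .
\]
If $N>8C_1C_2K$, then $u_j=0$. This proves the Claim.

Fix such $N$ and $\kappa$, with $\kappa<W/2$. Since $A-\kappa\leq\F\leq A$, the width $\Lw_k(\F)$ lies in $[W-\kappa,W]$. It is a critical value by Theorem \ref{thm:minmax}(1). Hence
\begin{equation}\label{eq:Fwidth}
\Lw_k(\F)=\F(m\Sigma)=W .
\end{equation}

\medskip
\noindent\emph{Step III: Pulling the sheets apart.}
Fix $\sigma>0$ with $\sigma\leq\tau/20$, $3\sigma\leq\rho$ and $C_0\sigma^2\leq\kappa$. Suppose that a surface contains two graphs as in Lemma \ref{lem:sep}(2), whose heights $u,u'$ differ by at least $d$. Then $(u-a)^2+(u'-a)^2\geq d^2/2$ for every function $a$, so this surface has
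\begin{equation}\label{eq:var}
\Var\geq K\cdot\frac{d^2}2\cdot\frac{|Q_R|}2=C_0d^2 .
\end{equation}

Let $0<\delta<1$. By \eqref{eq:samewidth} there is $\Phi\in\Sw_k$, defined on a pair $(X,Z)$, with $A_{g_\theta}\circ\Phi\leq W+\delta$. Divide the boxes into four groups of $n$. For $x\in X\setminus Z$, choose in each group a box that carries at most $1/n$ of the excess of $\Phi(x)$, and take the isotopy of Lemma \ref{lem:sep} in that box. Choose a neighborhood $O_x\subset X\setminus Z$ of $x$ on which the conclusions of the lemma hold for all four isotopies. After shrinking $O_x$, each of them raises the area of any slice $S$ over $O_x$ by at most
\begin{equation}\label{eq:cost}
\frac\theta{12}E(S)+\frac{C_0}4d(s)^2+2\delta .
\end{equation}
For $x\in Z$, take four constant isotopies with $d=0$, and a neighborhood $O_x$ over which all slices are small.

Since $\dim X\leq3$, the cover $\{O_x\}$ has a finite open refinement made of four families, each consisting of pairwise disjoint sets. For example, take the open stars of the vertices in the barycentric subdivision of a fine triangulation, grouped by the dimension of the corresponding simplex. To each set of the $l$th family, assign some $O_x$ containing it and the isotopy chosen for $x$ in the $l$th group. Overlapping sets then have isotopies with disjoint supports.

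As in Lemma \ref{lem:def}, run these isotopies up to times given by cutoff functions, at least one of which equals $1$ at each point of $X$. The resulting map $\Phi_\delta$ is homotopic to $\Phi$ relative to $Z$, so $\Phi_\delta\in\Sw_k$.

Let $S=\Phi(x)$ and $S^*=\Phi_\delta(x)$. At most four isotopies act on $S$. Let $d\leq\sigma$ be the largest of their values $d(s)$ at the times where they stop. By \eqref{eq:cost}, \eqref{eq:gain} and \eqref{eq:var},
\[
A(S^*)\leq A(S)+\frac\theta3E(S)+C_0d^2+8\delta\leq A_{g_\theta}(S)+\min\{\Var(S^*),\kappa\}+8\delta .
\]
That is,
\[
\F(S^*)\leq A_{g_\theta}(S)+8\delta\leq W+9\delta .
\]
By \eqref{eq:Fwidth}, Theorem \ref{thm:minmax}(1) and the Claim, there are slices of $\Phi_\delta$ that converge to $m\Sigma$ along some sequence $\delta\to0$.

On the other hand, at every $x$ one isotopy has run to its end. So each slice $S^*$ satisfies one of the following:
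\begin{itemize}
\item $S$ is small, and so $\F(S^*)\leq W/2+8\delta$;
\item $\Var(S^*)\geq C_0\sigma^2$;
\item for one of the boxes $R$, the area of $S^*$ in the open set $Q_R\times(-\sigma,\sigma)$ is at most $\frac32|Q_R|$.
\end{itemize}
But $\F(m\Sigma)=W$, $\Var(m\Sigma)=0$, and $m\Sigma$ has mass $m|Q_R|$ in that open set. Since $\sigma$ does not depend on $\delta$, convergence to $m\Sigma$ forces $m\leq3/2$.
\end{proof}

\subsection{Multiplicity one in general}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Let $\Lambda=\Lw_3(g)+1$. By Theorem \ref{thm:cpt}, for all $g'$ near $g$ the members of $\M(g')$ with area at most $\Lambda$ are unstable and meet pairwise. Take such a $g'$ as in Theorem \ref{thm:bumpy}. By compactness and nondegeneracy there are only finitely many of these surfaces, say $\Sigma_1,\dots,\Sigma_l$.

Choose functions $h_i\geq0$ with $\int_{\Sigma_i}h_i=1$, such that $h_i$ is supported in an interior ball missing the other surfaces and has zero normal derivative along $\Sigma_i$. For small $s_i>0$ let $g''=(1+\sum s_ih_i)g'$. Each $\Sigma_i$ remains minimal, unstable and nondegenerate, and its area grows by $s_i$. By compactness and nondegeneracy again, $\M(g'')$ has no other member of area at most $\Lambda$.

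Choose the $s_i$ so that the new areas are linearly independent over $\mathbb Q$. Then exactly one element of $\Reg(g'')$ has mass $\Lw_k(g'')$, and it is a multiple of some $\Sigma_i$. By Proposition \ref{prop:mult}, $\Lw_k(g'')$ is the area of $\Sigma_i$. Now let $g''\to g$. By Theorem \ref{thm:cpt}, these surfaces subconverge smoothly to a member of $\M(g)$ with area $\Lw_k(g)$.
\end{proof}

\section{Existence of free boundary minimal disks}\label{sec:disks}

\subsection{Barriers}
A \emph{barrier} is a smooth function $u$ on $M$ such that, for $0<s<2$, the level $\{u=s\}$ is regular, is orthogonal to $\partial M$ wherever it meets it, and has nonzero mean curvature vector pointing towards $\{u<s\}$.

Barriers arise from the following standard construction. Let $\Sigma\in\M(g)$ have $\lambda_1\neq0$, with first eigenfunction $\phi>0$. Take a smooth function $t$ on $M$ with zero set $\Sigma$ and $|\nabla t|=1/\phi$ along $\Sigma$. The boundary condition for $\phi$ says that the normal derivative of $t$ along $\partial M$ vanishes to second order at $\partial\Sigma$. After adding a multiple of $t^2$ with small coefficient, we may assume that this derivative vanishes near $\partial\Sigma$. The level $\{t=s\}$ has mean curvature $\lambda_1\phi s+O(s^2)$ with respect to $\nabla t$. Thus:
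\begin{itemize}
\item[($**$)] The levels of $t$ near $\Sigma$ are orthogonal to $\partial M$. Their mean curvature vectors point towards $\Sigma$ if $\lambda_1>0$, and away from $\Sigma$ if $\lambda_1<0$.
\end{itemize}

Let $u_1,u_2$ be barriers for which the sets $\{u_i>0\}$ are disjoint. Fix a small closed interior ball $B_i\subset\{u_i>1\}$ whenever this set is nonempty. Let $\beta$ be a smooth nondecreasing function that vanishes exactly on $(-\infty,0]$ and equals a constant $T$ on $[1,\infty)$. Put
\[
\mu_i(V)=\int\beta(u_i)\,d\|V\| .
\]
By the monotonicity formula (see \cite{GLZ} at the boundary) and the isoperimetric inequality, we can fix $T$ so large that $\mu_i>1$ for the following surfaces:
\begin{enumerate}
\item[(a)] those that meet $\{u_i\geq2\}$ and are minimal, with free boundary, in $\{u_i>1\}$;
\item[(b)] disks that bisect $B_i$.
\end{enumerate}
For $\Lambda>0$ define
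\[
\F_\Lambda=A+\Lambda\min\{\mu_1,1\}+2\Lambda\min\{\mu_2,1\}.
\]
Since $\min\{\mu,1\}=\min_{0\leq b\leq1}(b\mu+1-b)$, this functional has the form $\min_PF_p$. The weights are
\[
w=1+\Lambda b_1\beta(u_1)+2\Lambda b_2\beta(u_2),\qquad(b_1,b_2)\in[0,1]^2 .
\]
They have zero normal derivative on $\partial M$, so the metrics $wg$ are admissible.

\begin{lemma}\label{lem:barrier}
If $V$ is critical for $\F_\Lambda$, then $V\in\Reg(g)$, and each $\mu_i(V)$ is either zero or at least $1$.
\end{lemma}

\begin{proof}
Let $(b_1,b_2)$ be the parameter of $V$. Since it attains the minimum, $b_i=0$ implies $\mu_i(V)\geq1$, and $b_i>0$ implies $\mu_i(V)\leq1$.

Suppose that $b_i>0$. The weight $w$ is constant on $\{u_i>1\}$, so (a) shows that $u_i<2$ on $\spt V$. On $\{u_i>0\}$ the weight is a nondecreasing function of $u_i$, so $u_i$ is also a barrier for $wg$. Assume that $u_i|_{\spt V}$ has a positive maximum. At a maximum point its gradient vanishes and its Hessian is nonpositive. This holds on $\partial M$ too, because both $\spt V$ and the level set are orthogonal to $\partial M$. But minimality of $\spt V$ and the barrier condition make the Laplacian positive at that point. Hence $\spt V\subset\{u_i\leq0\}$, and $\mu_i(V)=0$.

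In either case $b_i\beta(u_i)$ vanishes on $\spt V$ together with its gradient. So $V\in\Reg(g)$.
\end{proof}

We say that a path of disks \emph{crosses} a ball if, for a continuous choice of sides, the ball lies in the chosen side at the start and in the other side at the end.

\begin{lemma}\label{lem:pass}
Suppose that some path of disks crosses $B_1$, has $\mu_2\leq1/10$ throughout, and has $\mu_1\leq1/10$ at its endpoints. Then some member of $\M(g)$ meets $\{u_1>0\}$ and is disjoint from $\{u_2>0\}$.
\end{lemma}

\begin{proof}
The masses of the elements of $\Reg(g)$ form a set of measure zero. This is clear when $\M(g)$ is finite, which is the only case needed for Theorem \ref{thm:main}. In general, Lyapunov--Schmidt reduction covers $\M(g)$ by countably many smooth finite-dimensional families of surfaces. Every mass is a critical value of a function $\sum m_iA(\Sigma_i)$ on a finite product of these families, so Sard's theorem applies.

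Let $A_0$ bound the areas along the path, and let $\Lambda>2A_0$. Let $W(\Lambda)$ be the min-max value of $\F_\Lambda$ over the homotopy class of the path with fixed endpoints. At the endpoints $\F_\Lambda\leq A_0+\frac3{10}\Lambda<\Lambda$, and along the given path $\F_\Lambda\leq A_0+\frac65\Lambda<2\Lambda$. Every path in the class contains a disk bisecting $B_1$, so (b) gives
\[
\Lambda\leq W(\Lambda)<2\Lambda .
\]
The function $W$ is continuous and unbounded. We may therefore choose $\Lambda$ so that $W(\Lambda)$ is not the mass of an element of $\Reg(g)$.

Theorem \ref{thm:minmax}(2) and Lemma \ref{lem:barrier} give $V\in\Reg(g)$ with $\F_\Lambda(V)=W(\Lambda)$. Since this value is less than $2\Lambda$, we have $\mu_2(V)=0$. Since it differs from $A(V)$, we have $\mu_1(V)>0$.
\end{proof}

\subsection{A disk in every mean convex ball}

\begin{proof}[Proof of Theorem \ref{thm:one}]
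Choose $\tau$ so small that the surfaces parallel to $\partial M$ at distance at most $4\tau$ are smooth and strictly mean convex. Let $u_1=3-\dist(\cdot,\partial M)/\tau$ on this collar, extend it by negative values, and let $u_2=-1$. Identify $M$ with the unit ball. A family of parallel plane sections that starts and ends with tiny disks satisfies the hypotheses of Lemma \ref{lem:pass}. So some member of $\M(g)$ enters the collar. It cannot be a sphere, by the maximum principle at a point nearest to $\partial M$.
\end{proof}

\subsection{Three minimal surfaces}
The last ingredient is proved in Appendix \ref{app:LS}.

\begin{lemma}\label{lem:LS}
If $\M(g)$ is finite, then $\Lw_1(g)<\Lw_2(g)<\Lw_3(g)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\M(g)$ is finite. Below we turn spheres into disks by joining them to $\partial M$ with a thin tube that misses $B_1$ and $B_2$. The tube is chosen after $T$, so it contributes as little as we wish to $\mu_1$ and $\mu_2$.

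\medskip
\noindent\emph{Case I: Some $\Sigma\in\M(g)$ is stable.}
By hypothesis $\lambda_1(\Sigma)>0$. By ($**$), $u_1=t/\tau$ and $u_2=-t/\tau$ are barriers for small $\tau$. We construct a path as in Lemma \ref{lem:pass}, recalling that by Alexander's theorem a disk cuts $M$ into two balls and a sphere bounds a ball.
\begin{itemize}
\item If $\Sigma$ is a disk, shrink it across $\{t\geq0\}$ to a tiny disk.
\item If $\Sigma$ is a sphere and $\{t>0\}$ is its outer side, attach a tube and do the same.
\item If $\Sigma$ is a sphere and $\{t>0\}$ is its inner side, attach a tube. Then shrink the spherical part across the inner ball, prolonging the tube, until only a thin capped tube remains.
\end{itemize}
Lemma \ref{lem:pass} gives a member of $\M(g)$ that lies in $\{t\geq0\}$ and meets $\{t>0\}$. Replacing $t$ by $-t$ gives one that lies in $\{t\leq0\}$ and meets $\{t<0\}$. Together with $\Sigma$, these are three distinct surfaces.

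\medskip
\noindent\emph{Case II: There are disjoint unstable $\Sigma_1,\Sigma_2\in\M(g)$.}
Let $t_i$ be the function in ($**$) for $\Sigma_i$, with its sign chosen to be positive on the other surface. For small $\tau$, the functions $u_i=3-t_i/\tau$ are barriers and the sets $\{u_i\geq0\}$ are disjoint. Let $D$ be the surface $\{u_1=0\}$, with a tube attached if it is a sphere. Then $D$ separates $B_1$ from $B_2$, and $\F_\Lambda(D)<\Lambda$ for large $\Lambda$.

Let $W$ be the infimum of $\F_\Lambda$ on the path component of $D$ in $\{\F_\Lambda<\Lambda\}$. By (b), no disk in this component bisects $B_1$ or $B_2$. So each side of such a disk contains more than half of one of the two balls, and $W>0$ by the isoperimetric inequality. Theorem \ref{thm:minmax}(2) gives a critical $V$ with $0<\F_\Lambda(V)<\Lambda$. By Lemma \ref{lem:barrier}, $V$ is a nonzero element of $\Reg(g)$ with $\mu_1(V)=\mu_2(V)=0$. Since $\Sigma_i\subset\{u_i>0\}$, any component of $V$ is a third surface.

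\medskip
\noindent\emph{Case III: All members of $\M(g)$ are unstable, and any two meet.}
By Theorem \ref{thm:mult} and Lemma \ref{lem:LS}, $\M(g)$ has three members with different areas.

\medskip
Finally, suppose that $\Ric\geq0$ and that $\partial M$ is strictly convex. Then $M$ contains no closed embedded minimal surface \cite[\S2]{FL}, and every free boundary minimal disk has $Q(1,1)<0$. So the hypothesis of the theorem holds, and the three surfaces are disks.
\end{proof}

\appendix

\section{Converging metrics}\label{app:metrics}

The proofs of Theorem \ref{thm:reg} in the literature are written for $g_j=g$. They use the almost minimizing property through a single construction, which we now carry out for $g_j\to g$.

A combinatorial argument that does not involve $g_j$ first gives a subsequence that is almost minimizing in all sufficiently small annuli about each point. Let $U\Subset U'$ be annuli or balls such that $S_j$ is $\eps_j$-almost minimizing in $U'$, with constant $\delta_j$. For fixed $j$, minimize $g_j$-area among the images of $S_j$ under isotopies supported in $U$ that never raise it by more than $\delta_j$. Let $S_{j,l}$ be a minimizing sequence, converging to $V_j$ as $l\to\infty$.

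This problem involves only one metric, so the published results apply to it as they stand. They show that $V_j$ is a stable embedded $g_j$-minimal surface in $U$, with free boundary on $\partial M$ \cite{CD,Li,FrT}. When $U$ is a small ball, they also describe its boundary on $\partial U$ and the limits of the components of $S_{j,l}\cap U$ \cite[Proposition 3.2]{DP}, \cite[\S4]{FS}. The required smallness depends only on bounds for the metric. As $j\to\infty$, three facts are needed.
\begin{enumerate}
\item \emph{A subsequence of $V_j$ converges to a varifold $V'$ that has the mass of $V$ and equals $V$ outside $\overline U$. In $U$ the convergence is smooth and $V'$ is stable.} The $g_j$-masses of $V_j$ and $S_j$ differ by at most $\eps_j$. The curvature estimates for stable surfaces \cite{Sc,GLZ} are uniform for smoothly converging metrics.
\item \emph{A diagonal sequence $S_j'=S_{j,l(j)}$ converges to $V'$. It is almost minimizing in each set where $S_j$ is, provided that the set contains $U$ or is disjoint from $U$.} Choose $S_j'$ with $g_j$-area at most that of $S_j$, and concatenate isotopies. This is a statement about each $j$ separately.
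\item \emph{$V'$ is $g$-stationary.} This is clear outside $\overline U$. Suppose that a vector field supported in $U'$ gives $V'$ negative first variation. Since $g_j\to g$ in $C^1$, its flow lowers the $g_j$-area of $S_j'$ monotonically by a fixed amount for large $j$. This contradicts (2).
\end{enumerate}

By (1)--(3), $V$ has iterated replacements for the metric $g$. Its regularity follows from that property alone \cite[\S6]{CD}, \cite{GJ,Li}. When $U$ is a small ball, the same applies to $V'$ in $U'$, so $V'=V$ by unique continuation. The lifting lemmas \cite[Proposition 2.1]{DP}, \cite[Lemmas 4.5 and 4.8]{FS} are deduced from the smooth convergence $V_j\to V$ and the results for fixed $j$ quoted above. The bound on the first Betti number follows from them by a topological argument.

For Theorem \ref{thm:cpt}, converging metrics are treated in \cite[Theorem 3]{Wh87} in the closed case; see also \cite[Remark 4.4]{Fr}. The curvature estimates away from finitely many points are uniform in $j$, and the removal of singularities concerns only the limit. Two sheets of $\spt V_j$ solve the same equation, so their normalized difference still converges to a positive Jacobi field for $g$. Finally, suppose that components $\Gamma_j$ converge to $m\Gamma$. Their Gauss curvature is bounded above and the geodesic curvature of their boundaries is bounded, so Gauss--Bonnet gives $m\chi(\Gamma)\geq\limsup\chi(\Gamma_j)>0$. A ball contains no embedded projective plane, so $\Gamma$ is a sphere or a disk.

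\section{The Lusternik--Schnirelmann inequality}\label{app:LS}

\begin{proof}[Proof of Lemma \ref{lem:LS}]
Suppose that $\Lw_k(g)=\Lw_{k+1}(g)=W$. Take $\Phi_i\in\Sw_{k+1}$, defined on pairs $(X_i,Z_i)$, with $\max A\circ\Phi_i\to W$. Since $\M(g)$ is finite, some closed ball $B$ is disjoint from all its members.

Subdivide $X_i$. Let $X_i'$ be the union of the closed simplices that contain a slice bisecting $B$, and let $X_i''$ be the union of the others. If the subdivision is fine enough, every slice over $X_i'$ has area at least $c(B)/2$ in $B$.

Over $X_i''$, the side containing less of $B$ trivializes the double cover. So the image $\bar\alpha\in H^1(X_i)$ of $\alpha$ vanishes on $X_i''$. Since $\alpha^k\smile\bar\alpha=\alpha^{k+1}\neq0$, fact ($*$) shows that the restriction of $\Phi_i$ to $(X_i',X_i'\cap Z_i)$ belongs to $\Sw_k$. By Theorem \ref{thm:minmax}(1), slices of these restrictions subconverge to some $V\in\Reg(g)$. Then $\|V\|(B)\geq c(B)/2$, contrary to the choice of $B$.
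\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCS} L. Ambrozio, R. Buzano, A. Carlotto and B. Sharp, \emph{Bubbling analysis and geometric convergence results for free boundary minimal surfaces}, J. \'Ec. polytech. Math. 6 (2019).

\bibitem{ACS} L. Ambrozio, A. Carlotto and B. Sharp, \emph{Compactness analysis for free boundary minimal hypersurfaces}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{CS} H. I. Choi and R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. 81 (1985).

\bibitem{CD} T. H. Colding and C. De Lellis, \emph{The min-max construction of minimal surfaces}, Surv. Differ. Geom. 8 (2003).

\bibitem{DP} C. De Lellis and F. Pellandini, \emph{Genus bounds for minimal surfaces arising from min-max constructions}, J. Reine Angew. Math. 644 (2010).

\bibitem{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960).

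\bibitem{Fr} G. Franz, \emph{Equivariant index bound for min-max free boundary minimal surfaces}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2110.01020.

\bibitem{FrT} G. Franz, \emph{Contributions to the theory of free boundary minimal surfaces}, Ph.D. thesis, ETH Z\"urich, 2022; arXiv:2208.12188.

\bibitem{FS} G. Franz and M. B. Schulz, \emph{Topological control for min-max free boundary minimal surfaces}, arXiv:2307.00941.

\bibitem{FL} A. Fraser and M. Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. 96 (2014).

\bibitem{GJ} M. Gr\"uter and J. Jost, \emph{On embedded minimal disks in convex bodies}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986).

\bibitem{GLZ} Q. Guang, M. Li and X. Zhou, \emph{Curvature estimates for stable free boundary minimal hypersurfaces}, J. Reine Angew. Math. 759 (2020).

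\bibitem{HK19} R. Haslhofer and D. Ketover, \emph{Minimal 2-spheres in 3-spheres}, Duke Math. J. 168 (2019).

\bibitem{HK25} R. Haslhofer and D. Ketover, \emph{Free boundary minimal disks in convex balls}, preprint, 2023.

\bibitem{IMN} K. Irie, F. C. Marques and A. Neves, \emph{Density of minimal hypersurfaces for generic metrics}, Ann. of Math. 187 (2018).

\bibitem{Li} M. Li, \emph{A general existence theorem for embedded minimal surfaces with free boundary}, Comm. Pure Appl. Math. 68 (2015).

\bibitem{MN17} F. C. Marques and A. Neves, \emph{Existence of infinitely many minimal hypersurfaces in positive Ricci curvature}, Invent. Math. 209 (2017).

\bibitem{MN21} F. C. Marques and A. Neves, \emph{Morse index of multiplicity one min-max minimal hypersurfaces}, Adv. Math. 378 (2021).

\bibitem{MZ} L. Mazurowski and X. Zhou, \emph{Infinitely many half-volume constant mean curvature hypersurfaces via min-max theory}, preprint, 2024.

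\bibitem{Pi} J. T. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Mathematical Notes 27, Princeton University Press, 1981.

\bibitem{SS} L. Sarnataro and D. Stryker, \emph{Optimal regularity for minimizers of the prescribed mean curvature functional over isotopies}, preprint, 2023.

\bibitem{SSWZ} L. Sarnataro, D. Stryker, Z. Wang and X. Zhou, \emph{Existence of free boundary minimal disks in convex regions}, arXiv:2606.02396.

\bibitem{Sc} R. Schoen, \emph{Estimates for stable minimal surfaces in three-dimensional manifolds}, in Seminar on minimal submanifolds, Ann. of Math. Stud. 103, 1983.

\bibitem{Sh} B. Sharp, \emph{Compactness of minimal hypersurfaces with bounded index}, J. Differential Geom. 106 (2017).

\bibitem{Sm} F. R. Smith, \emph{On the existence of embedded minimal 2-spheres in the 3-sphere, endowed with an arbitrary Riemannian metric}, Ph.D. thesis (supervised by L. Simon), University of Melbourne, 1982.

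\bibitem{So} A. Song, \emph{Existence of infinitely many minimal hypersurfaces in closed manifolds}, Ann. of Math. 197 (2023).

\bibitem{WZ} Z. Wang and X. Zhou, \emph{Existence of four minimal spheres in $S^3$ with a bumpy metric}, preprint, 2023.

\bibitem{WZC} Z. Wang and X. Zhou, \emph{Improved $C^{1,1}$ regularity for multiple membranes problem}, preprint, 2023.

\bibitem{WZ2} Z. Wang and X. Zhou, \emph{Existence of two embedded minimal spheres in $S^3$ with an arbitrary metric}, arXiv:2607.08631.

\bibitem{Wh87} B. White, \emph{Curvature estimates and compactness theorems in 3-manifolds for surfaces that are stationary for parametric elliptic functionals}, Invent. Math. 88 (1987).

\bibitem{Wh91} B. White, \emph{The space of minimal submanifolds for varying Riemannian metrics}, Indiana Univ. Math. J. 40 (1991).

\bibitem{Wh17} B. White, \emph{On the bumpy metrics theorem for minimal submanifolds}, Amer. J. Math. 139 (2017).

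\bibitem{Yau} S.-T. Yau, \emph{Problem section}, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, 1982.

\bibitem{Zh} X. Zhou, \emph{On the multiplicity one conjecture in min-max theory}, Ann. of Math. 192 (2020).

\end{thebibliography}

\end{document}
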